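\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\WR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}

\title{Correspondences on generic unitary grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in any characteristic, of Karpenko's theorem that the
unitary grassmannians of a generic hermitian form have indecomposable
essential motives and are $2$-incompressible.
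It rests on the observation that, up to the diagonal and up to norms, every
correspondence on such a grassmannian factors through the grassmannians of
smaller subspaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K/F$ be a separable quadratic extension of fields of any characteristic
and let $h$ be a non-degenerate $K/F$-hermitian form of dimension $n$.
This note is about the {\em unitary grassmannians} $X_r$, $0\leq r\leq n/2$,
the $F$-varieties of $r$-dimensional totally isotropic subspaces of $h$.
The Chow motive of $X_r$ with coefficients in $\F_2$ usually has some shifts
of the motive of $\Spec K$ among its summands.
What remains after their removal is the {\em essential motive} $M_r$.

Our aim is a simple proof of Theorem \ref{main}, which is due to N.~Karpenko
\cite[Theorem 8.1]{UG}: for generic $h$ and every $r$, the motive $M_r$ is
indecomposable and the variety $X_r$ is $2$-incompressible.\footnote{An
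irreducible smooth projective variety $X$ is {\em $2$-incompressible} if its
canonical $2$-dimension equals $\dim X$. This means that no closed subvariety
$T\subsetneq X$ acquires a closed point of odd degree over $F(X)$.}

The proof in \cite{UG} has two stages.
The first one, which takes most of that paper, treats the maximal
grassmannian.
It goes through equivariant Chow rings, generic torsors and their
specializations, varieties of complete flags, Weil transfers of projective
bundles, and a computation from \cite{KZ} in the quasi-split case.
The second stage reaches the other grassmannians by a double induction modeled
on the orthogonal case \cite{SG}.
It uses the motivic decomposition of isotropic grassmannians and the structure
theorem on upper motives \cite[Theorem 1.1]{outer}.
The maximal grassmannian, and generically quasi-split varieties in general,
were later studied in \cite{Fino} and \cite{GZ}, but we know of no other proof
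of the theorem for all $r$.

The proof given here needs neither stage.
Its induction runs in the opposite direction and starts from $X_0=\Spec F$, so
that the maximal grassmannian plays no special role.
Besides basic properties of Chow groups, we only quote Springer's theorem on
odd degree extensions and two general facts on motives with finite
coefficients, recalled in Section \ref{essential}.
One of them is the Krull-Schmidt principle, which is already needed to define
$M_r$.
No result of \cite{UG} is used.

Section \ref{weil} describes the Chow ring of the Weil transfer of a cellular
variety, and Section \ref{essential} collects formal properties of essential
motives.
This material is known (cf.\ \cite{Weil} and \cite[\S2, \S7]{UG}), and the
idea of computing modulo norms is taken from \cite{UG}.

The new step is Proposition \ref{key} in Section \ref{correspondences}.
It says that for generic $h$, any endomorphism of the motive of $X_r$ is a
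scalar plus an endomorphism which factors through shifts of the motives of
$\Spec K$ and of $X_0,\dots,X_{r-1}$.
To see this, we sort the pairs of subspaces $(W,W')$ by $k=\dim(W\cap W')$.
For fixed $k$, the hermitian forms vanishing on $W$ and on $W'$ make up a
vector bundle over the variety of pairs.
This determines the cycles on the corresponding part of $X_r\times X_r$, and
they factor through $X_k$ by way of $W\cap W'$.

Computing cycles on the square of a generic variety by fibering the universal
family in this way is a known device.
It is used for complete intersections by C.~Voisin \cite{Voisin} and
formalized by L.~Fu, R.~Laterveer, and C.~Vial \cite[\S5]{FLV}.
Products of homogeneous varieties are stratified by relative position in
\cite{CM}.
For the Chow ring of a single generic orthogonal grassmannian see \cite{GQ}.

The theorem is deduced in Section \ref{generic}.
If $M_r$ were decomposable, Proposition \ref{key} would make a shift of some
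$M_k$ with $k<r$ a summand of it.
This is impossible, as one sees over a field where the Witt index of $h$ is
$r-1$.

\section{Weil transfer of cellular varieties}
\label{weil}

We write $\Ch$ for Chow groups with coefficients in $\F_2$; our references for
them are \cite{EKM} and \cite{Fulton}.
Let $K/F$ be any separable quadratic field extension.
For an $F$-variety $T$, the image of the push-forward $\Ch(T_K)\to\Ch(T)$ is
denoted by $N$, and its elements are called {\em norms}.
Push-forwards and pull-backs take norms to norms, and $N$ is an ideal if $T$
is smooth.
If $C\subset T$ is an integral closed subvariety such that $K\otimes_FF(C)$ is
not a field, then $[C]$ is a norm, because a component of $C_K$ maps
birationally onto $C$.

Let $P$ be a smooth projective {\em cellular} $F$-variety.
Thus $P$ is partitioned into affine spaces $C_1,\dots,C_m$ with all the unions
$C_1\cup\dots\cup C_i$ closed, and the classes $e_i$ of the closures of the
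$C_i$ form a basis of $\Ch(P)$.
Let $\WR P$ be the Weil transfer of $P_K$ with respect to $K/F$.
We have $(\WR P)_K=(P\times P)_K$.
The Chow ring of this variety is $\Ch(P)\otimes\Ch(P)$, and the non-trivial
automorphism $\sigma$ of $K/F$ acts on it by exchanging the factors.

\begin{lemma}
\label{cellular}
Extension of scalars identifies $\Ch(\WR P)$ with the ring of
$\sigma$-invariant elements of $\Ch(P)\otimes\Ch(P)$.
The map
$$
\Ch(P)\to\Ch(\WR P)/N,\qquad e\mapsto e\otimes e
$$
is a surjective ring homomorphism.
It commutes with pull-backs along morphisms of smooth projective cellular
varieties.
\end{lemma}

\begin{proof}
The variety $\WR P$ is partitioned into the affine $F$-spaces $\WR C_i$ (for
$i=j$) and the affine $K$-spaces $(C_i\times C_j)_K$ (for $i<j$).
Filtering by $i+j$ and using the localization sequence, we see that the
closures of these pieces generate $\Ch(\WR P)$.
Over $K$ the generators become $e_i\otimes e_i$ and
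$e_i\otimes e_j+e_j\otimes e_i$, which form a basis of the invariants.
This proves the first statement.

Under this identification, $N$ is the image of $1+\sigma$.
So $e\mapsto e\otimes e$ is additive and surjective modulo $N$.
It is clearly multiplicative and compatible with pull-backs.
\end{proof}

We apply this to one example.
Fix integers $0\leq k<r\leq n$.
Let $G$ be the grassmannian of $k$-planes $U\subset F^n$ and let $Q$ be the
variety of flags $U\subset W\subset F^n$ with $\dim U=k$ and $\dim W=r$.
Let $P:=Q\times_GQ$ be the variety of triples $(U,W,W')$.
We write $p_1,p_2$ for the two projections $P\to Q$ and also for their Weil
transfers.

\begin{cor}
\label{products}
The group $\Ch(\WR P)$ is generated by norms and by the products
$p_1^*(a)\cdot p_2^*(b)$ with $a,b\in\Ch(\WR Q)$.
\end{cor}

\begin{proof}
The Grassmann bundle $Q\to G$ is trivial over each Schubert cell, so that $Q$
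and $P$ are cellular.
The projection $p_1:P\to Q$ is a Grassmann bundle as well.
Hence $\Ch(P)$ is generated as a $\Ch(Q)$-algebra by the Chern classes of the
tautological bundle $W'/U$, see \cite[\S14.6]{Fulton}.
This bundle is a pull-back along $p_2$.
Therefore the products $p_1^*(a)\cdot p_2^*(b)$ with $a,b\in\Ch(Q)$ generate
the group $\Ch(P)$, and Lemma \ref{cellular} applies.
\end{proof}

\section{Essential motives}
\label{essential}

In this section, $h$ is any non-degenerate $K/F$-hermitian form on $V=K^n$.
The variety $X_r$ is projective homogeneous under the projective unitary group
of $h$.
Over $K$ it becomes the variety of flags of subspaces of dimensions $r$ and
$n-r$ in $V$.
In particular, it is smooth and geometrically integral.

We use Chow motives with coefficients in $\F_2$ as in \cite[Chapter XII]{EKM}.
The motive of a variety $X$ is $M(X)$, the {\em shifts} of a motive $M$ are
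the $M(i)$ with $i\in\mathbb{Z}$, and the {\em Tate motives} are the shifts of
$\F_2=M(\Spec F)$.
A {\em sum} of motives is a finite direct sum.
We set
$$
S:=M(\Spec K).
$$
This motive is indecomposable, because its endomorphism ring
$\F_2[\sigma]/(\sigma^2-1)$ is local.

The following two facts are general consequences of the nilpotence theorem for
projective homogeneous varieties.
They hold over any field, see \cite[Corollaries 2.2 and 2.6]{upper} together
with \cite[Theorem 2.1]{outer}, and cf.\ \cite{CM}.
\begin{itemize}
\item
(Krull-Schmidt principle.)
Any summand of a sum of shifts of $S$ and of the motives $M(X_r)$ is a sum of
indecomposable motives, which are unique up to isomorphism and order.
\item
Any endomorphism of $M(X_r)$ has a positive power which is a projector.
\end{itemize}

\begin{dfn}
Decompose $M(X_r)$ into indecomposable summands.
The {\em essential motive} $M_r$ is the sum of those which are not isomorphic
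to shifts of $S$.
\end{dfn}

\begin{rem}
This is the motive of \cite[Definition 7.5]{UG}.
There it is defined as a complement in $M(X_r)$ to a sum of shifts of $S$,
required to become a sum of Tate motives whenever the Witt index of $h$
becomes maximal.
Such a complement has no summand $S(i)$, because $K$ remains a field over
$F(X_{\lfloor n/2\rfloor})$.
\end{rem}

Let $X=X_r$ and $d=\dim X$, so that $\End M(X)=\Ch_d(X\times X)$.
The push-forwards along the two projections to $\Ch_d(X)=\F_2$ are the
{\em multiplicities}
$$
\mult_1,\mult_2:\End M(X)\to\F_2.
$$
They are ring homomorphisms, since they give the contravariant and the
covariant action of a correspondence on $[X]$.

\begin{lemma}
\label{norms}
An endomorphism of $M(X)$ is a norm if and only if it factors through a sum of
shifts of $S$.
Both multiplicities of such an endomorphism are $0$.
\end{lemma}

\begin{proof}
The norm of $\gamma\in\Ch_d(X_K\times_FX)$ is the composition of the
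transposed graph $M(X)\to M(X_K)$ of the projection $X_K\to X$ with
$\gamma:M(X_K)\to M(X)$.
As $X_K$ is cellular over $K$, its $F$-motive is a sum of shifts of $S$,
\cite[Corollary 66.4]{EKM}.
Conversely, a composition $M(X)\to S(i)\to M(X)$ is by definition a
push-forward from $X\times\Spec K\times X$, that is, a norm.
Finally, the norms in $\Ch_d(X)$ vanish, because $X_K$ is integral and of
degree $2$ over $X$.
\end{proof}

\begin{lemma}
\label{tate}
Let $L/F$ be a field extension such that $K\otimes_FL$ is a field.
\begin{enumerate}
\item
A smooth projective $L$-variety whose motive has a Tate summand has a closed
point of odd degree.
\item
If $X_r(L)\ne\emptyset$, then $(M_r)_L$ has a Tate summand.
\end{enumerate}
In particular, $M_r\ne0$.
\end{lemma}

\begin{proof}
(1) Morphisms $\F_2(i)\to M(T)\to\F_2(i)$ are given by two cycle classes on
$T$, and their composition is the degree modulo $2$ of the product of the
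classes.

(2) A rational point splits $\F_2$ off $M(X_r)_L$.
By (1), $S_L$ has no Tate summand.
So $\F_2$ is a summand of $(M_r)_L$ by the Krull-Schmidt principle.

For the last statement take $L=F(X_r)$.
\end{proof}

\section{Correspondences in the generic case}
\label{correspondences}

From now on, $h$ is {\em generic} in the sense of \cite{UG}.
That is, we fix a separable quadratic field extension $K_0/F_0$ and variables
$t_1,\dots,t_n$, and we put
$$
F=F_0(t_1,\dots,t_n),\qquad K=K_0(t_1,\dots,t_n),\qquad
h=\langle t_1,\dots,t_n\rangle.
$$

Let $H$ be the affine $F_0$-space of all hermitian forms on $K_0^n$.
By Gram-Schmidt orthogonalization, a hermitian matrix with invertible leading
principal minors is uniquely a product $\sigma(u)^t\,\delta\,u$ with $\delta$
diagonal and $u$ upper unitriangular.
Thus $F_0(H)$ is a purely transcendental extension of $F$ (the $t_i$ being the
entries of $\delta$), and over $F_0(H)$ the form $h$ is isomorphic to the form
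given by the generic point of $H$.
The statements of this section only involve Chow groups, which are not changed
by a purely transcendental extension.
Therefore {\em in this section we may and do replace $F$ by $F_0(H)$ and $h$
by the generic point of $H$}.

We fix $r\leq n/2$ and set $X=X_r$, $d=\dim X$.
For $0\leq k<r$, let $Y\subset X_k\times X$ be the variety of flags
$U\subset W$ of totally isotropic subspaces.
The projection $Y\to X_k$ is smooth, since over $K$ it is the projection from
the flags of type $(k,r,n-r,n-k)$ to the flags of type $(k,n-k)$.
So the variety
$$
Z:=Y\times_{X_k}Y
$$
of triples $(U,W,W')$ is smooth and projective.
We again write $p_1,p_2:Z\to Y$ for the projections.
Let $Z^\circ\subset Z$ be the open set of the points at which $W\cap W'=U$,
that is, at which the map $W/U\oplus W'/U\to V/U$ is injective.

\begin{lemma}
\label{Z}
The group $\Ch(Z)$ is generated by norms, by the products
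$p_1^*(a)\cdot p_2^*(b)$ with $a,b\in\Ch(Y)$, and by the classes of
subvarieties of $Z\setminus Z^\circ$.
\end{lemma}

\begin{proof}
Take the varieties $\WR Q$ and $\WR P$ of Corollary \ref{products} for the
extension $K_0/F_0$.
They parametrize all flags $U\subset W$ and all triples $(U,W,W')$ in $K_0^n$.
Let $B\subset\WR P$ be the open set where $W\cap W'=U$.
Let $E\subset H\times B$ be the closed subscheme of the $(g,U,W,W')$ such that
the form $g$ vanishes on $W$ and on $W'$.

Locally on $B$, the module $(K_0\otimes_{F_0}\cO_B)^n$ has a basis
$v_1,\dots,v_n$ such that $v_1,\dots,v_r$ span $W$ and
$v_1,\dots,v_k,v_{r+1},\dots,v_{2r-k}$ span $W'$.
In this basis, $E$ is defined by the vanishing of a fixed set of entries of
the Gram matrix of $g$.
Hence $E\to B$ is a vector bundle.
On the other hand, the generic fiber of $E\to H$ is $Z^\circ$.
It follows that the three pull-backs
$$
\Ch(\WR P)\to\Ch(B)\to\Ch(E)\to\Ch(Z^\circ)
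$$
are surjective: the middle one by homotopy invariance, the other two by taking
closures of cycles.

Their composition is also the composition
$\Ch(\WR P)\to\Ch(Z)\to\Ch(Z^\circ)$, where the first map extends scalars to
$F$ and restricts to $Z\subset(\WR P)_F$.
This map takes norms to norms.
It takes the products of Corollary \ref{products} to products as in the
statement, because the embeddings $Z\subset(\WR P)_F$ and $Y\subset(\WR Q)_F$
commute with $p_1$ and $p_2$.
We conclude by the localization sequence for $Z^\circ\subset Z$.
\end{proof}

Let $I\subset\End M(X)$ be the set of the endomorphisms which factor through a
sum of shifts of $S,M(X_0),\dots,M(X_{r-1})$.
This is a two-sided ideal.
By Lemma \ref{norms}, it contains the norms.

\begin{prop}
\label{key}
$\End M(X)=\F_2\cdot1+I$.
\end{prop}

\begin{proof}
Let $C\subset X\times X$ be an integral closed subvariety of dimension $d$.
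We show that $[C]\in\F_2\cdot1+I$.
If $K\otimes_FF(C)$ is not a field, then $[C]$ is a norm and we are done.
Otherwise the generic point of $C$ is a pair $(W,W')$ of subspaces over this
field, and we use descending induction on
$$
k(C):=\dim(W\cap W').
$$
If $k(C)=r$, then $C$ is the diagonal and $[C]=1$.

Assume that $k:=k(C)<r$.
Consider the variety $Z$ for this $k$ and the morphism
$$
f:Z\to X\times X,\qquad(U,W,W')\mapsto(W,W').
$$
The generic point of $C$ lifts to the $F(C)$-point $(W\cap W',W,W')$ of $Z$,
whose closure maps birationally onto $C$.
So $[C]\in f_*\Ch_d(Z)$, and it suffices to treat the images of the
$d$-dimensional generators given by Lemma \ref{Z}.

The image of a norm is a norm and lies in $I$.

Next consider a product $p_1^*(a)\cdot p_2^*(b)$ with homogeneous $a$ and $b$.
Embed $Y$ in $X\times X_k$ and in $X_k\times X$, and let
$\alpha\in\Ch(X\times X_k)$ and $\beta\in\Ch(X_k\times X)$ be the
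push-forwards of $a$ and $b$.
Since $Y\to X_k$ is smooth, the subvarieties $Y\times X$ and $X\times Y$ of
$X\times X_k\times X$ meet transversally, and their intersection is $Z$.
So $(\alpha\times[X])\cdot([X]\times\beta)$ is the push-forward of
$p_1^*(a)\cdot p_2^*(b)$.
Projecting to $X\times X$, we get
$$
f_*\big(p_1^*(a)\cdot p_2^*(b)\big)=\beta\circ\alpha.
$$
This endomorphism factors through a shift of $M(X_k)$ and therefore lies in
$I$.

Finally, let $D\subset Z\setminus Z^\circ$ be an integral closed subvariety of
dimension $d$.
Then either $f_*[D]=0$, or $C':=f(D)$ has dimension $d$ and $f_*[D]=[C']$.
If $K\otimes_FF(C')$ is not a field, $[C']$ is a norm.
If it is a field, then $k(C')>k$, because at the generic point of $D$ the
intersection $W\cap W'$ strictly contains $U$.
In this case the induction hypothesis applies to $C'$.
\end{proof}

\section{Indecomposability and incompressibility}
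\label{generic}

We return to $F=F_0(t_1,\dots,t_n)$ and $h=\langle t_1,\dots,t_n\rangle$.

\begin{lemma}
\label{L}
For $1\leq r\leq n/2$, there is a field extension $L/F$ such that
$K\otimes_FL$ is a field, $X_k(L)\ne\emptyset$ for all $k<r$, and $(X_r)_L$
has no closed point of odd degree.
\end{lemma}

\begin{proof}
Let $L=F(s_1,\dots,s_{r-1})$ with $t_{2i}=-t_{2i-1}s_i^2$.
This is again a field of rational functions over $F_0$, the variable $t_{2i}$
being replaced by $s_i$ for $i<r$.
So $K\otimes_FL$ is a field.
The form $h_L$ is the orthogonal sum of $r-1$ hyperbolic planes and of
$h':=\langle t_{2r-1},\dots,t_n\rangle$.
In particular, $X_k(L)\ne\emptyset$ for $k<r$.

The form $h'$ is anisotropic.
Indeed, if $g_j$ is a non-zero polynomial over $K_0$ in our variables, the
lexicographically leading monomial of $t_jg_j\sigma(g_j)$ is $t_j$ times a
square, and such monomials cannot cancel for different $j$.
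Springer's theorem \cite[Corollary 18.5]{EKM} states that an anisotropic
quadratic form over any field stays anisotropic over every extension of odd
degree.
We apply it to the quadratic form $v\mapsto h'(v,v)$ over $L$.
It shows that over any odd degree extension of $L$ the Witt index of $h$ is
still $r-1$, so that $X_r$ has no point there.
\end{proof}

\begin{thm}[{Karpenko, \cite[Theorem 8.1]{UG}}]
\label{main}
Let $n\geq0$, let $h$ be the generic hermitian form of dimension $n$, and let
$0\leq r\leq\lfloor n/2\rfloor$.
Then the motive $M_r$ is indecomposable and the variety $X_r$ is
$2$-incompressible.
\end{thm}

\begin{proof}
We prove the first statement by induction on $r$, starting with $M_0=\F_2$.
Let $r\geq1$.
We know that $M_r\ne0$.
Suppose that $M_r=A\oplus A'$ with non-zero $A$ and $A'$, and let
$\pi,\pi'\in\End M(X_r)$ be the corresponding orthogonal projectors.
By Proposition \ref{key}, either $\pi\in I$ or $1-\pi\in I$, and in the second
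case $\pi'=\pi'(1-\pi)\in I$.
So we may assume that $\pi\in I$.

Then $A$ is a summand of a sum of shifts of $S,M_0,\dots,M_{r-1}$.
These motives are indecomposable by the induction hypothesis, and no shift of
$S$ is a summand of $M_r$.
By the Krull-Schmidt principle, a shift of some $M_k$ with $k<r$ is a summand
of $A$ and hence of $M(X_r)$.
Take $L$ as in Lemma \ref{L}.
By Lemma \ref{tate}(2), $(M_k)_L$ has a Tate summand, and so does $M(X_r)_L$.
By Lemma \ref{tate}(1), $(X_r)_L$ has a closed point of odd degree, contrary
to the choice of $L$.

For the second statement, set $X=X_r$.
Suppose that for some closed subvariety $T\subsetneq X$ the variety $T_{F(X)}$
has a closed point of odd degree.
The closure of this point in $X\times T$ gives $\alpha\in\End M(X)$ with
$\mult_1(\alpha)=1$ and $\mult_2(\alpha)=0$.
Replacing $\alpha$ by a power, we may assume that it is a projector.
Since $M_r$ is indecomposable, the Krull-Schmidt principle shows that the
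image of one of the projectors $\alpha$ and $1-\alpha$ is a (possibly empty)
sum of shifts of $S$.
By Lemma \ref{norms}, both multiplicities of that projector vanish.
But $\mult_1(\alpha)=1$ and $\mult_2(1-\alpha)=1$, a contradiction.
\end{proof}

\end{document}
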